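\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}

\title{Sharp bounds for the Iitaka dimension of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Iitaka dimension of every effective cycle class on $G(2,n)$. We find the optimal upper bound for classes contracted by a morphism, and so determine exactly when a bound conjectured by Lehmann holds. We also prove that on any projective variety of dimension $n$, a class which is not big has Iitaka dimension at most $n-1$.
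\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an integral numerical class of $k$-cycles on a complex projective variety $X$ of dimension $n>k$. Its mobility count $\mc(\alpha)$ is the largest $N$ such that $N$ general points of $X$ lie on an effective cycle of class $\alpha$. When some multiple of $\alpha$ is effective, Lehmann \cite{iitaka} defines its Iitaka dimension by
\[
\kappa(\alpha)=(n-k)\sup\Big\{\rho\geq 0\ \Big|\ \limsup_{m\to\infty}\mc(m\alpha)/m^{\rho}>0\Big\},
\]
with the value $0$ if all the mobility counts vanish. For other classes $\kappa(\alpha)=-\infty$. Big classes, that is, those in the interior of the pseudo-effective cone, have $\kappa(\alpha)=n$. Along the boundary, \cite{iitaka} treats Schubert classes on $G(2,n)$ and some classes contracted by morphisms. In this paper we give complete answers in both settings, and deduce a sharp bound valid on every variety. References to \cite{iitaka} are to its August 2017 arXiv version.

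\subsection{Grassmannians}

Put $b=n-2$. An effective class of codimension $r\geq1$ on $G(2,n)$ has the form
\[
\alpha=\sum_{\max(0,r-b)\,\leq\, i\,\leq\, r/2}c_i\,\sigma_{r-i,i},\qquad c_i\geq0.
\]
A \emph{block} of $\alpha$ is a maximal interval $[q,w]$ of indices on which $c_i>0$.

\begin{thrm}\label{grass}
The Iitaka dimension of a non-zero effective class $\alpha$ of codimension $r$ on $G(2,n)$ is the largest of the following numbers, taken over the blocks $[q,w]$ of $\alpha$:
\begin{enumerate}
\item $2b$, if $q=0$ and $w=\lfloor r/2\rfloor$.
\item $2(r-q)$, if $q>0$ and $w=\lfloor r/2\rfloor$.
\item $\max\big\{b+w,\ \frac{2br}{2r-w}\big\}$, if $q=0$ and $w<\lfloor r/2\rfloor$.
\item $\max\Big\{r+w-q,\ r\big(\frac{q+w}{2w}+\frac{r-q-w}{b+w}\big)^{-1}\Big\}$, if $q>0$ and $w<\lfloor r/2\rfloor$.
\end{enumerate}
Moreover, for large $m$ the ratio $\mc(m\alpha)/m^{\kappa(\alpha)/r}$ lies between two positive constants.
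\end{thrm}

For a single Schubert class this is \cite[Theorem 1.8]{iitaka}. The remaining classes are the subject of the question in \cite[Remark 6.2]{iitaka}.

\begin{exmple}
On $G(2,10)$ we have $\kappa(\sigma_4)=8$ and $\kappa(\sigma_{3,1})=4$, while $\kappa(\sigma_4+\sigma_{3,1})=64/7$. So the integrality predicted by \cite[Conjecture 1.2]{iitaka} fails even on $G(2,n)$.
\end{exmple}

\subsection{Contracted classes}

Let $\pi:X\to Z$ be a surjective morphism with $\dim Z=d$, and let $H$ be ample on $Z$. Following \cite{faces}, the contractibility index of a non-zero pseudo-effective class $\alpha$ is the largest $c$ with $\alpha\cdot\pi^*H^{k-c+1}=0$. It is conjectured in \cite[Theorem-Conjecture 1.12]{iitaka} that $\kappa(\alpha)\leq n-c$ when $k-d<c<n-d$. The optimal bound has a second term. Set
\[
K(n,k,d,c)=\max\Big\{n-c,\ (n-k)\Big(\frac{d-k+c}{d}+\frac{n-d-c}{n}\Big)^{-1}\Big\}.
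\]

\begin{thrm}\label{contracted}
Let $\pi:X\to Z$ be a surjective morphism of projective varieties of dimensions $n$ and $d$, and suppose that $\max\{0,k-d\}<c\leq\min\{k,n-d\}$. Every pseudo-effective integral $k$-cycle class $\alpha$ of contractibility index $c$ satisfies
\[
\kappa(\alpha)\leq K(n,k,d,c),
\]
and some such class on $X$ achieves equality.
\end{thrm}

For $c<n-d$, the second term exceeds the first precisely when $n(k-c)>d(n-c)$. Thus the conjectured bound holds whenever $k\leq d$ and whenever $n\leq6$, and it fails in every dimension $n\geq7$. It can fail even for $c=k-1$, a case asserted in \cite[Theorem 5.6]{iitaka}; see Example \ref{counter}.

\subsection{Classes which are not big}

It is known that $\kappa$ omits an interval $(n-\epsilon_{n,k},n)$ \cite{volume}, and that $\kappa\leq n-1$ for certain extremal classes of codimension two \cite[Proposition 1.7]{iitaka}. We show that the gap always has length one.

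\begin{thrm}\label{gap}
Let $X$ be a projective variety of dimension $n$ and let $\alpha$ be an integral $k$-cycle class, where $0<k<n$. If $\alpha$ is not big, then $\kappa(\alpha)\leq n-1$.

More generally, let $A$ be ample and let $1\leq c\leq k$. If $\alpha\cdot A^{c-1}$ is not big, then $\kappa(\alpha)\leq K(n,k,k-c+1,c)$. These bounds are optimal for all $n,k,c$.
\end{thrm}

All the upper bounds come from Theorem \ref{main}, which bounds from below the degree of a fibered subvariety through general points. Its proof compares the first order deformations of the subvariety with the Hilbert functions of the fibers. It applies to nested fibrations, and we do not compute $\kappa$ on the effective cones of higher Grassmannians. The following question also remains open. A positive answer would imply the finiteness asked for in \cite{iitaka}.

\begin{ques}
If $\kappa(\alpha)>0$, is it the harmonic mean of $n-k$ integers between $1$ and $n$?
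\end{ques}

\section{Background}

We work over $\CC$, and varieties are irreducible. We write $u\lesssim v$ if $u\leq Cv$, and $u\asymp v$ if $u\lesssim v\lesssim u$. The constant $C$ may depend on the ambient variety and on the class being studied. It never depends on the cycle or on the number of points.

\subsection{Generic points}\label{generic}

Call $N$ points of $\Aff^n$ \emph{generic} if their $nN$ coordinates are algebraically independent over $\QQ$. Very general points are generic.

Let $\alpha$ have codimension $r$, and let $0<\theta\leq1$. Take a cycle of class $m\alpha$ through $N$ very general points. Suppose that each component containing $N'$ of the points has degree $\gtrsim N'^{\theta}$. As $t\mapsto t^\theta$ is subadditive, we get $m\gtrsim N^\theta$, and hence $\kappa(\alpha)\leq r/\theta$. All our upper bounds are obtained in this way. For lower bounds we use:

\begin{lem}\label{construct}
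Let $n_1,\dots,n_r$ be integers with $i\leq n_i\leq n$. Given $N$ general points of $\Aff^n$, there are $f_i\in\CC[x_1,\dots,x_{n_i}]$ of degree $\lesssim N^{1/n_i}$ with $f_i=0$ and $df_i=dx_i$ at each point.
\end{lem}

\begin{proof}
Polynomials in $e$ variables, of degree less than $2M$ in each, take arbitrary values and first derivatives on the grid $\{1,\dots,M\}^e$. For $M=\lceil N^{1/e}\rceil$, semicontinuity gives the same property at $N$ general points of $\Aff^e$. Take $e=n_i$.
\end{proof}

\subsection{Hilbert functions}

Let $V\subset\Aff^n$ be a variety of dimension $k$ and codimension $r$. Let $I_l$ be its space of equations of degree at most $l$, and let $H_V(l)$ be its affine Hilbert function. For $1\leq i\leq r$, let $\delta_i$ be the least $l$ for which the differentials of $I_l$ have rank at least $i$ at the generic point of $V$.

The next lemma is a variant of results of Chardin and Philippon \cite{cp} and Walsh \cite{walsh}; see \cite{tyz} for recent developments. We include a proof because our $\delta_i$ are defined using differentials rather than dimensions.

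\begin{lem}\label{hilbert}
For all $l\geq1$ we have $H_V(l)\asymp l^k\prod_{i=1}^r\min(l,\delta_i)$, with constants depending only on $n$. In particular $\deg V\asymp\delta_1\cdots\delta_r$.
\end{lem}

\begin{proof}
Denote the right hand side by $G(l)$, and put $\delta_0=1$ and $\delta_{r+1}=\infty$. Choose $f_i\in I_{\delta_i}$ with independent differentials along $V$. Let $W_i$ be the unique component of $\{f_1=\dots=f_i=0\}$ containing $V$. It has codimension $i$ and degree at most $\delta_1\cdots\delta_i$. Every variety $W$ satisfies $H_W(l)\leq\deg W\binom{l+\dim W}{\dim W}$ \cite{chardin}. Applying this to the $W_i$ gives $H_V\lesssim G$.

We next show that
\begin{equation}\label{wi}
H_{W_i}(l)\asymp\deg W_i\cdot l^{n-i}\qquad\text{for }l\geq2n\delta_i.
\end{equation}
Take general linear coordinates $(z,y)\in\Aff^{n-i}\times\Aff^i$. A general slice $z=z^0$ meets $W_i$ transversally in $\deg W_i$ points, where the Jacobian of $f_1,\dots,f_i$ in $y$ is non-zero. For such a point $y^0$, write $f_a(z^0,y)=\sum_e h_{ae}(y)(y_e-y^0_e)$ with $\deg h_{ae}<\delta_i$. Then $\det(h_{ae})$ is non-zero at $y^0$ and vanishes at the other points. These $\deg W_i$ determinants have degree at most $n\delta_i$, and on $W_i$ they are linearly independent over $\CC[z]$. This proves \eqref{wi}.

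Let $e(l)$ be the least codimension of a component of $\{I_l=0\}$ containing $V$. Let $W$ be such a component, of codimension $e=e(l)>0$. Let $\mathfrak a$ be the ideal sheaf on $\PP^n$ generated by the degree $l$ homogenizations of $I_l$, and let $t\leq n$ be its log canonical threshold at the generic point of $W$. At that point the multiplier ideal $\mathcal J(\mathfrak a^t)$ equals the ideal of $W$. By Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S\S1.8, 9.4]{pag}, the sheaf $\mathcal J(\mathfrak a^t)\otimes\mathcal O(nl)$ is globally generated. So $W$ has $e$ equations of degree at most $nl$ with a maximal Jacobian minor that is non-zero on $W$.

If this minor is non-zero on $V$, then $\delta_e\leq nl$. Otherwise it lies in $I_{n^2l}$. Considering all such $W$, we see that $\delta_{e(l)}\leq nl$ or $e(n^2l)>e(l)$. Since $e(l)$ is non-decreasing and bounded by $n$, iteration gives $\delta_{e(l)}\leq Cl$ with $C=n^{2n+1}$.

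Now suppose $2n\delta_i\leq l<\delta_{i+1}/C$. Then $e(l)\leq i$, which forces $W_i\subset\{I_l=0\}$, and so $H_V(l)=H_{W_i}(l)$. By \eqref{wi}, the ratio $H_V/G$ varies by a bounded factor on each of these ranges. The other values of $l$ lie in the intervals $[\delta_i/C,2n\delta_i]$. Across each of them $H_V$ does not decrease and $G$ grows by a bounded factor. Hence $H_V(l)/G(l)\gtrsim H_V(1)/G(1)\geq1$.
\end{proof}

The lemma holds over any algebraically closed extension of $\CC$ of finite transcendence degree, since such a field is isomorphic to $\CC$.

\section{Fibered subvarieties through generic points}

\subsection{The exponent}

\begin{defn}
For integers $0\leq J_1\leq\dots\leq J_r$, set
\[
\theta(J_1,\dots,J_r)=\min\sum_{(s,t]}\frac{t-s}{J_{s+1}+t}\ \in(0,1].
\]
The minimum is over all decompositions of $\{1,\dots,r\}$ into intervals $(s,t]$.
\end{defn}

Joining adjacent intervals $(s,t]$ and $(t,t']$ does not increase the sum if $(J_{s+1}+s)(J_{t+1}-J_{s+1})\leq(t-s)(J_{s+1}+t')$. So in an optimal decomposition with the fewest intervals, adjacent intervals satisfy
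\begin{equation}\label{merge}
J_{t+1}-J_{s+1}>t-s.
\end{equation}
In particular, suppose the sequence consists of $a\geq1$ copies of $j$ followed by $r-a$ copies of $k\geq j$. Then $\theta$ is the minimum of $\frac t{j+t}+\frac{r-t}{k+r}$ over $a\leq t\leq r$. By concavity,
\begin{equation}\label{twolevel}
\theta=\min\Big\{\frac r{j+r},\ \frac a{j+a}+\frac{r-a}{k+r}\Big\}.
\end{equation}

\begin{lem}\label{dual}
Put $\theta_0=0$, $\theta_t=\theta(J_1,\dots,J_t)$ and $\lambda_t=\theta_t-\theta_{t-1}$.
\begin{enumerate}
\item We have $\lambda_1\geq\dots\geq\lambda_r\geq0$.
\item Let $I\subset\{1,\dots,r\}$, and give each $t\in I$ a level $j_t$ with $0\leq j_t\leq J_t$. Then
\[
\Delta(I):=\sum_{t\in I}\lambda_t\big(j_t+\#\{u\in I: j_u\leq j_t\}\big)-|I|\leq0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\phi_s(t)=(t-s)/(J_{s+1}+t)$, with $\phi_s(s)=0$. This is non-decreasing and concave in $t\geq s$. We have $\theta_t\leq\theta_s+\phi_s(t)$, with equality for some $s<t$. For that $s$, we get $\lambda_t\geq\phi_s(t)-\phi_s(t-1)\geq0$ and $\lambda_{t+1}\leq\phi_s(t+1)-\phi_s(t)$. The claim follows from concavity.

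(2) We induct on the number of distinct levels, starting from $I=\emptyset$. Write $\lambda(S)=\sum_{t\in S}\lambda_t$. Let $G$ be the set of elements of top level, and put $g=|G|$ and $s+1=\min G$. Rearrange the levels of the elements $t>s$ in non-increasing order. This preserves the condition $j_t\leq J_t$, and by (1) it does not decrease $\Delta$. So we may assume that the elements of $I$ larger than $s$ are those of $G$, followed by $m_1<\dots<m_h$ of non-increasing levels. Set
\[
G_i=G\cup\{m_1,\dots,m_i\},\qquad\Phi_i=\Delta(I\setminus G_i)+(h-i)\lambda(G_i).
\]
We have $|I|\leq s+g+h$ and $\lambda(G)\leq\theta_{s+g}-\theta_s\leq g/(J_{s+1}+s+g)$. Thus
\[
\Delta(I)=\Delta(I\setminus G)+\lambda(G)(j_{s+1}+|I|)-g\leq\Phi_0.
\]
By induction $\Phi_h\leq0$.

For $1\leq i\leq h$, let $I_i$ be obtained from $I$ by lowering all of $G_i$ to the level $j=j_{m_i}$. It has fewer distinct levels, so $\Delta(I_i)\leq0$. Put
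\begin{align*}
\nu&=j+\#\{u\in I\setminus G_i:j_u\leq j\}-(h-i)\geq0,\\
\mu&=\lambda(\{u\in I\setminus G_i:j_u\geq j\})-1.
\end{align*}
Expanding the definitions gives
\begin{align*}
\Delta(I_i)-\Phi_i&=\nu\lambda(G_i)+(g+i)(\lambda(G_i)+\mu),\\
\Phi_{i-1}-\Phi_i&=\nu\lambda_{m_i}+\lambda(G_i)+\mu.
\end{align*}
Since $(g+i)\lambda_{m_i}\leq\lambda(G_i)$, we obtain $(g+i)(\Phi_{i-1}-\Phi_i)\leq-\Phi_i$. So $\Phi_i\leq0$ implies $\Phi_{i-1}\leq0$. Hence $\Phi_0\leq0$.
\end{proof}

\subsection{Thin conormal vectors}\label{thin}

Fix a variety $V\subset\Aff^n$, of dimension $k$ and codimension $r\geq1$, which contains $N\geq1$ generic points. Let $\KK$ be an algebraic closure of $\CC(V)$ and let $x\in\KK^n$ be the generic point of $V$. Let $P_l\subset\KK$ be the $\CC$-span of the monomials in $x$ of degree at most $l$. A product of subspaces of $\KK$ means the span of the products.

By a \emph{subfield} we mean an algebraically closed field $L$ with $\CC\subset L\subset\KK$. We write $\td L$ for its transcendence degree over $\CC$. Let $V_L\subset\Aff^n_L$ be the smallest variety over $L$ containing $x$. Geometrically, $V_L$ is the generic fiber of a fibration of a cover of $V$ over a base of dimension $\td L$. Its Hilbert function is $H_L(l)=\dim_L LP_l$. Its conormal space
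\[
E(L)=\ker\Big(\bigoplus\KK\,dx_i\to\Omega_{\KK/L}\Big)
\]
has dimension $r+\td L$. Let $E_l(L)\subset E(L)$ be the span of the differentials of the equations of $V_L$ of degree at most $l$. Put $E=E(\CC)$.

Let $\omega=\sum a_i\,dx_i\in E$, and let $D$ be a derivation of $\CC$ over $\QQ$. Extend $D$ to $\KK$ and set $\omega(D)=\sum a_iD(x_i)$. This does not depend on the extension. As $D$ varies, these values form a $\CC$-subspace $R(\omega)\subset\KK$. It records the $\omega$-components of the first order deformations of $V$ obtained by moving its coefficients.

\begin{defn}
We say $\omega\in E$ is \emph{$B$-thin} over $L$ if $\dim_L LR(\omega)\leq B$.
\end{defn}

Every $\omega$ is $1$-thin over $\KK$. Thinness passes to larger subfields.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $0\neq\omega\in E$, then $N\leq\dim_\CC R(\omega)<\infty$.
\item If $\omega\in E\cap E_l(L)$, then $R(\omega)\subset\sum_{h=1}^n\gamma_hLP_l$ for some $\gamma_h\in\KK$. In particular $\omega$ is $B$-thin over $L$, with $B$ depending only on $n$ and $l$.
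\item For finite dimensional $\CC$-subspaces $R,P\subset\KK$ we have
\[
\dim_\CC(RP)\cdot\dim_L(LR)\geq\dim_\CC(R)\cdot\dim_L(LP).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $\omega$ in $\Omega_{\KK/\QQ}$ lies in $\Omega_{\CC/\QQ}\otimes_\CC\KK$. Write it as $\sum_{h=1}^\rho\beta_h\otimes g_h$ with $\rho$ minimal. The $g_h$ then form a basis of $R(\omega)$.

Choose $\CC$-embeddings $\iota_1,\dots,\iota_N$ of $\KK$ in a field $\KK'$, with algebraically independent images. Then $(\iota_1x,\dots,\iota_Nx)$ is the generic point of $V^N$, so it specializes to our $N$ generic points. Its coordinates are therefore algebraically independent over $\QQ$. Hence the forms $\iota_s\omega\in\Omega_{\KK'/\QQ}$ are linearly independent. They lie in the span of the $\beta_h$, so $\rho\geq N$.

(2) Write $\omega=\sum_{h=1}^n\gamma_h\,df_h$, where the $f_h$ are equations of $V_L$ of degree at most $l$. Extend $D$ first to $L$ and then to $\KK$. Differentiating $f_h(x)=0$ gives $\omega(D)=-\sum\gamma_hf_h^D(x)$, where $f_h^D$ is obtained by applying $D$ to the coefficients.

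(3) Choose a variety $U$ with function field in $\KK$ on which $R$ and $P$ are regular, and a fibration $U\to T$ with irreducible general fibers such that $L=\overline{\CC(T)}$. The restrictions of $R$ and $P$ to a general fiber have dimensions $\dim_LLR$ and $\dim_LLP$.

Choose general fibers $U_1,U_2,\dots$ in turn, and let $R_s\subset R$ be the subspace vanishing on the first $s$ of them. This gives a chain $R=R_0\supsetneq\dots\supsetneq R_t=0$ with $t\geq\dim R/\dim_LLR$. The quotient $R_{s-1}P/R_sP$ surjects onto the restriction of $R_{s-1}P$ to $U_s$. That restriction has dimension at least $\dim_LLP$, because $U_s$ is irreducible. Summing over $s$ gives the claim.
\end{proof}

\subsection{The degree estimate}

\begin{thrm}\label{main}
Let $V\subset\Aff^n$ contain $N$ generic points. Let $L_1\subset\dots\subset L_t$ be subfields, and let $J_1\leq\dots\leq J_t$ be integers with $\td L_i\leq J_i$. Suppose that $\omega_1,\dots,\omega_t\in E$ are linearly independent and that $\omega_i$ is $B$-thin over $L_i$. Then
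\[
\deg V\gtrsim N^{\theta(J_1,\dots,J_t)},
\]
with a constant depending only on $n$ and $B$.
\end{thrm}

\begin{proof}
We may extend the $\omega_i$ to a basis of $E$, taking $L_i=\KK$ and $J_i=\max(J_t,k)$ for $i>t$. By Lemma \ref{dual}(1) this does not decrease $\theta$. So we assume that there are $r$ vectors. Put $L_0=\CC$ and $W_i=\langle\omega_1,\dots,\omega_i\rangle$. For each $l$ we have a flag
\[
E_l(\CC)=F^0_l\subset\dots\subset F^r_l=E,\qquad F^i_l=W_i+\big(E\cap E_l(L_i)\big).
\]
For $0\neq\omega\in E$ define
\[
\psi_l(\omega)=\log\dim_\CC\big(R(\omega)P_l\big)-\log H_V(l).
\]
Let $1=l_0<\dots<l_s$ be the list consisting of $1$ and the degrees at which some $E_l(L_i)$ jumps. Then $s\leq n(n+1)$. Fix two consecutive terms $l<l'$.

We first bound the decrease of $\psi$ on a single vector $\omega\in F^i_l$. Thinness, Lemma \ref{basic}(2) and Lemma \ref{hilbert} give
\[
\dim_{L_i}L_iR(\omega)P_l\lesssim H_{L_i}(l)+H_{L_i}(2l)\lesssim H_{L_i}(l).
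\]
If $l'\geq2l$, then Lemma \ref{basic}(3), applied to $R(\omega)P_l$ and $P_{l'-l}$, yields
\[
\dim R(\omega)P_{l'}\gtrsim\dim R(\omega)P_l\cdot H_{L_i}(l')/H_{L_i}(l).
\]
For $l'<2l$ this inequality is immediate from Lemma \ref{hilbert}. The same lemma shows that $H_{L_i}(l')/H_{L_i}(l)\asymp(l'/l)^{n-\dim E_l(L_i)}$. Since $\dim E_l(L_i)\leq\td L_i+\dim F^i_l$, we find
\begin{equation}\label{rate}
\psi_l(\omega)-\psi_{l'}(\omega)\leq\rho_i\log(l'/l)+O(1),
\end{equation}
where $\rho_0=0$ and $\rho_i=J_i+\dim F^i_l/F^0_l$ for $i>0$.

Choose a basis $\eta_1,\dots,\eta_r$ of $E$ such that $\eta_1,\dots,\eta_u$ span $W_u$ and each $F^i_l$ is spanned by a subset of the basis. Let $e(u)\leq u$ be the least $i$ with $\eta_u\in F^i_l$. Apply Lemma \ref{dual}(2) to $I=\{u:e(u)>0\}$ with the levels $j_u=J_{e(u)}$. This gives
\begin{equation}\label{budget}
\sum_{u=1}^r\lambda_u\rho_{e(u)}\leq|I|=r-\dim E_l(\CC).
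\end{equation}

Let $\Psi_u(l)$ be the minimum, over all bases of $W_u$, of the sum of $\psi_l$ over the basis. Take a basis which attains $\Psi_u(l')$, ordered by increasing $\psi_{l'}$. By adding to each vector a combination of the earlier ones, we can make it compatible with the flag $W_u\cap F^\bullet_l$. This raises each value of $\psi_{l'}$ by at most $\log n$, since $R(a\omega+a'\omega')\subset aR(\omega)+a'R(\omega')$. Applying \eqref{rate} to the new basis, we get
\[
\Psi_u(l)-\Psi_u(l')\leq(\rho_{e(1)}+\dots+\rho_{e(u)})\log(l'/l)+O(1).
\]
Set $\Psi=\sum_u(\lambda_u-\lambda_{u+1})\Psi_u$, where $\lambda_{r+1}=0$. The coefficients lie in $[0,1]$, so \eqref{budget} implies
\[
\Psi(l)-\Psi(l')\leq\big(r-\dim E_l(\CC)\big)\log(l'/l)+O(1).
\]

We now sum over all consecutive pairs. By Lemma \ref{hilbert},
\[
\Psi(1)-\Psi(l_s)\leq\sum_i\log\delta_i+O(1)=\log\deg V+O(1).
\]
Lemma \ref{basic}(1) gives $\Psi(1)\geq(\sum\lambda_u)\log N-O(1)=\theta_r\log N-O(1)$. Finally $E_{l_s}(\CC)=E$, so Lemmas \ref{basic}(2) and \ref{hilbert} give $\Psi(l_s)\leq O(1)$.
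\end{proof}

\section{Contracted classes}

In this section $r=n-k$, $j=k-c$ and $a=d-j$. The hypotheses of Theorem \ref{contracted} give $0\leq j<k$ and $1\leq a\leq r$, and we have
\begin{equation}\label{theta}
K(n,k,d,c)=r/\theta,\qquad\theta=\min\Big\{\frac r{j+r},\ \frac ad+\frac{r-a}n\Big\}.
\end{equation}

\begin{prop}\label{affine}
Let $V\subset\Aff^n$ be a $k$-dimensional variety containing $N$ generic points. If its projection to the first $d$ coordinates has dimension at most $j$, then $\deg V\gtrsim N^\theta$.
\end{prop}

\begin{proof}
Let $L$ be the algebraic closure of $\CC(x_1,\dots,x_d)$ in $\KK$, so that $\td L\leq j$. Then $dx_1,\dots,dx_d\in E_1(L)$, and therefore $\dim E\cap E_1(L)\geq a$. By Lemma \ref{basic}(2) these conormal vectors are thin over $L$. Complete $a$ of them to a basis of $E$, and use the subfield $\KK$ for the rest. Now apply Theorem \ref{main} and \eqref{twolevel}.
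\end{proof}

\begin{proof}[Proof of Theorem \ref{contracted}]
Choose a transcendence basis $x_1,\dots,x_n$ of $\CC(X)$ whose first $d$ members lie in $\CC(Z)$. It defines a map $\phi:X\dashrightarrow\Aff^n$ which is \'etale on a dense open set $X^0$.

Let $V$ be a component, meeting $X^0$, of an effective cycle of class $m\alpha$. Since $\alpha\cdot\pi^*H^{j+1}=0$, we have $\dim\pi(V)\leq j$. The image $\phi(V)$ has dimension $k$, and its degree is at most a constant multiple of the degree of $V$. Proposition \ref{affine} and Section \ref{generic} give $\kappa(\alpha)\leq r/\theta$.

We turn to equality. Choose a birational model $\mu:X'\to X$ on which each $(x_1,\dots,x_i)$ defines a morphism to $\PP^i$. Let $D_i$ be the pullback of a hyperplane. Consider the two sequences
\[
(n_1,\dots,n_r)=(j+r,\dots,j+r)\quad\text{and}\quad(\underbrace{d,\dots,d}_{a},n,\dots,n).
\]
The first is the construction of \cite[Example 5.7]{iitaka}. Take one with $\sum1/n_i=\theta$, and set $\alpha=\mu_*(D_{n_1}\cdots D_{n_r})$. General members of these linear systems cut out the preimage of a linear subspace of $\Aff^n$ whose projection to $\Aff^d$ has dimension $j$. So $\alpha$ has contractibility index $c$.

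By Lemma \ref{construct}, there are divisors in $|s_iD_{n_i}|$, with $s_i\lesssim N^{1/n_i}$, which meet transversally at $N$ given general points. Intersect them one at a time. Whenever a component is contained in the next divisor, intersect that component with a general member of the free linear system instead. The result is an effective cycle through the points, whose pushforward has class $s_1\cdots s_r\alpha$. Since $s_1\cdots s_r\lesssim N^\theta$, we get $\kappa(\alpha)\geq r/\theta$.
\end{proof}

\begin{exmple}\label{counter}
Let $X=\PP^2\times\PP^{n-2}$ with $n\geq7$, and let $H_1,H_2$ be the hyperplane classes. The class $\alpha=H_1(H_1+H_2)$ has contractibility index $k-1$ for the first projection, so the conjectured bound is $3$. Intersect the preimage of a plane curve of degree $\asymp N^{1/2}$ with an ample hypersurface of degree $\asymp N^{1/n}$. Together with Theorem \ref{contracted}, this gives $\kappa(\alpha)=4n/(n+2)>3$.

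The proof of \cite[Theorem 5.6]{iitaka} relies on \cite[Lemma 2.6]{iitaka}, an incidence bound whose constant is independent of the ambient variety. That uniformity does not hold: a line in $\PP^M$ can meet $2M-2$ general linear spaces of codimension two. We use neither statement.
\end{exmple}

\section{Classes which are not big}

We reduce to the contracted case by letting the general points approach a complete intersection and rescaling the normal directions.

\begin{proof}[Proof of Theorem \ref{gap}]
Since $K(n,k,k,1)=n-1$, it suffices to prove the general statement. Put $d=k-c+1$. We may assume that $A=f^*\mathcal O(1)$ for a finite morphism $f:X\to\PP^n$. Choose affine coordinates so that $\Lambda=\{x_{d+1}=\dots=x_n=0\}$ is a general linear space. Then $Y=f^{-1}(\Lambda)$ is irreducible, of class $A^{n-d}$. This class is big, since intersecting with an ample divisor preserves bigness \cite[Lemma 2.1]{iitaka}. Let $g_t$ be the automorphism of $\PP^n$ which multiplies $x_{d+1},\dots,x_n$ by $t$.

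Let $N=\mc(m\alpha)>0$, and fix generic points $p_1,\dots,p_N\in\Aff^n$. As the Chow variety is proper, any $N$ points of $X$ lie on an effective cycle of class $m\alpha$. For a sequence $t\to0$, choose such cycles $V_t$ with $g_t(p_i)\in f(V_t)$ for all $i$. After passing to a subsequence, the cycles $V'_t=(g_t^{-1}f)_*V_t$ converge. The limit $V'$ is an effective cycle on $\PP^n$ of degree $m\alpha\cdot A^k$ containing every $p_i$.

We claim that no component $W$ of $V'\cap\Aff^n$ dominates $\Aff^d$ under the projection $\mathrm{pr}$ to the first $d$ coordinates. Suppose that one does. Let $M\subset\PP^n$ be a very general linear space of codimension $c-1=k-d$. It meets $V'$ and all the $V'_t$ properly, and $W\cap M$ still dominates $\Aff^d$. The effective cycles $C_t=V_t\cdot(g_t^{-1}f)^*M$ have class $m\alpha\cdot A^{c-1}$. We may assume that they converge to a cycle $C$.

By continuity of proper intersections, each $w\in W\cap M$ is a limit of points $w_t\in V'_t\cap M$. The points $g_t(w_t)\in f(C_t)$ converge to $(\mathrm{pr}(w),0)$. Thus $f(C)\supset\Lambda$, and so $Y$ is a component of $C$. It follows that $\alpha\cdot A^{c-1}$ is big, which is a contradiction.

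Proposition \ref{affine} therefore applies to every component of $V'\cap\Aff^n$, with $j=d-1$. Hence $m\gtrsim N^\theta$ for the exponent in \eqref{theta}, as required.

For optimality, take any surjection $\pi:X\to Z$ with $\dim Z=d$, and a class $\alpha$ achieving equality in Theorem \ref{contracted}. The class $\pi^*H^d$ is non-negative on effective $d$-cycles and positive on $A^{n-d}$. It vanishes on $\alpha\cdot A^{c-1}$, which is therefore not big.
\end{proof}

\section{Grassmannians}

We regard $G(2,n)$ as the space of lines in $\PP^{b+1}$. We use the chart $\Aff^{2b}$ in which $(y,y')$ corresponds to the line $\{(s,y+sy')\}\subset\Aff^{b+1}$. For subvarieties meeting the chart, the affine degree and the Pl\"ucker degree agree up to bounded factors.

\subsection{Vanishing coefficients}

Let $V\subset G(2,n)$ be a variety of codimension $r$, with $[V]=\sum c_i(V)\sigma_{r-i,i}$. The coefficient $c_i(V)$ counts the lines of $V$ which lie in a general $\PP^{r-i+1}$ and meet a general $\PP^i$ inside it. Consider two conditions:
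\begin{itemize}
\item[$(S_q)$] The lines of $V$ sweep out a variety of codimension at least $q$.
\item[$(M_p)$] The lines of $V$ all meet a variety of dimension at most $b-p$.
\end{itemize}
The first forces $c_i(V)=0$ for $i<q$. The second forces $c_i(V)=0$ for $i>r-p$. These are the only ways in which a coefficient can vanish. In particular the non-zero coefficients are consecutive; compare the realizability results of Coskun and Ross \cite{cr}.

\begin{lem}\label{dichotomy}
If $\max(0,r-b)\leq i\leq r/2$ and $c_i(V)=0$, then $V$ satisfies $(S_{i+1})$ or $(M_{r-i+1})$.
\end{lem}

\begin{proof}
Let $\ell=\PP(S)$ be a general line of $V$, put $Q=\CC^n/S$, and let $\xi\subset S\otimes Q^*$ be the conormal space of $V$ at $\ell$. For $z\in\ell$, set $\xi_z=\xi\cap(z\otimes Q^*)$. This annihilates the normal directions in which the point $z$ moves as $\ell$ moves in $V$. For general $z$, its dimension is the codimension of the variety swept out. We may assume that this is at most $i$.

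Take a general basis $s,s'$ of $S$ and a flag $Q_2\subset Q_1\subset Q$ of dimensions $i$ and $r-i$. These determine a Schubert variety dual to $\sigma_{r-i,i}$, smooth at $\ell$, with conormal space
\[
\{s\otimes\eta_2+s'\otimes\eta_1:\ \eta_1|_{Q_1}=0,\ \eta_2|_{Q_2}=0\}.
\]
If it met $V$ transversally at $\ell$, then its general translates would meet $V$, and $c_i(V)$ would be positive \cite{kleiman}. So for every flag this space contains a non-zero element of $\xi$.

A tensor of rank two imposes at least $r$ conditions on the flag, while $\dim\PP\xi=r-1$. Also $\xi_s$ contributes nothing for a general flag, since $\dim\xi_s\leq i$. Each remaining tensor has rank one and imposes $r-i$ conditions. So the rank one locus $\bigcup_z\PP\xi_z$ has dimension at least $r-i$.

Suppose that $\dim\xi_z\leq r-i$ for all $z$. Then equality holds for all $z$, and $r=2i$. Comparing $\xi_s$, $\xi_{s'}$ and $\xi_{s+s'}$ shows that $\xi=S\otimes U$ with $\dim U=i$. A general flag is then transverse, which is a contradiction.

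Thus $\dim\xi_z\geq p:=r-i+1$ for some $z$. As $2p>r$, this point is unique, so it defines a rational map $V\dashrightarrow\PP^{b+1}$. Let $Z$ be its image. The tangent space $T_zZ$ has dimension at most $b-p$ modulo the direction of $\ell$. If $\dim Z>b-p$, then $\dim Z=b-p+1$ and $\ell$ is tangent to $Z$ at $z$. In that case $\dim V\leq2\dim Z-1$, which gives $r\geq2p-1>r$. This is absurd, so $(M_p)$ holds.
\end{proof}

\begin{cor}\label{blocks}
Let $V$ be a component of an effective cycle of class $m\alpha$. There is a block $[q,w]$ of $\alpha$ such that $V$ satisfies $(S_q)$, and also satisfies $(M_{r-w})$ if $w<\lfloor r/2\rfloor$.
\end{cor}

\begin{proof}
Take a block containing an index $i$ with $c_i(V)>0$, and apply Lemma \ref{dichotomy} at $q-1$ and at $w+1$. In each case $c_i(V)>0$ excludes one alternative. If $q=\max(0,r-b)$, then $(S_q)$ holds for dimension reasons.
\end{proof}

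\subsection{Fibrations}

We now use the notation of Section \ref{thin} for $V\cap\Aff^{2b}$. The next two lemmas adapt the method of propagating multiplicities along chains of curves, which is due to Campana, Nadel, and Koll\'ar, Miyaoka and Mori; see \cite{nadel,kmm,hk}.

Both rest on the following observation. Let $U\to T$ be a smooth morphism of smooth varieties. Let $e_1,\dots,e_\rho$ be functions on $U$ such that, on every fiber, each non-trivial linear combination of them vanishes to order at most $C$ at each point. If $h=\sum h_ie_i$ with $h_i\in\mathcal O(T)$, and if $u,u'$ lie in the same fiber, then
\begin{equation}\label{order}
\ord_{u'}h\geq\ord_uh-C.
\end{equation}
Indeed, let $\mu$ be the least order of an $h_i$ at the image point. Then $\ord_{u'}h\geq\mu$. On the other hand, looking at the terms of degree $\mu$ in local coordinates on $T$ gives $\ord_uh\leq\mu+C$.

For a subfield $L$, let $Y_L$ be the variety over $L$ swept out by the lines of $V_L$. Put $Y=Y_\CC$.

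\begin{lem}\label{bounded}
There is a subfield $L$ with $\dim Y_L=\dim Y-\td L$ and $\deg Y_L\leq(b+1)^{b+1}$.
\end{lem}

\begin{proof}
We induct on $\dim Y$. Let $U\subset V\times\Aff^1$ be a dense open set on which $V$ is smooth and the evaluation map is a smooth morphism to the smooth locus of $Y$. Fix $u_0\in U$, with image $y_0\in Y$, and put $Y_0=\{y_0\}$.

Given $Y_i$, let $U_i\subset U$ be a component of its preimage through $u_0$. This component dominates $Y_i$ and has the same codimension. Let $V_i$ be the closure of its image in $V$, and let $Y_{i+1}\supset Y_i$ be swept out by $V_i$. For some $i\leq\dim Y$ we have $Y_{i+1}=Y_i$. Then $U_i$ is dense in $V_i\times\Aff^1$. So the codimension $e$ of $V_i$ in $V$ equals that of $Y_i$ in $Y$.

Suppose that $e=0$ for some $u_0$. Let $h$ be a polynomial of degree $m$. Apply \eqref{order} to its pullback, with the functions $1,s,\dots,s^m$. The generic order of $h|_Y$ drops by at most $m$ at each step of the chain $Y_0\subset\dots\subset Y_i=Y$. So if $h|_Y\neq0$, its order at $y_0$ is at most $m\dim Y$. Counting jets gives $\deg Y\leq(\dim Y)^{\dim Y}$, and we take $L=\CC$.

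Otherwise, every general line of $V$ lies in a subvariety of some codimension $e>0$ which sweeps out a subvariety of codimension $e$ in $Y$. As $\CC$ is uncountable, such subvarieties form a covering family for some fixed $e$. Cut the base down to dimension $e$, so that the total space is dominant and generically finite over $V$. The function field of the base then generates a subfield $L'$ with $\td L'=e$ and $\dim Y_{L'}=\dim Y-e$. We conclude by applying the inductive hypothesis to $V_{L'}$ over $L'\cong\CC$.
\end{proof}

\begin{lem}\label{meet}
Let $L_1,L_2$ be subfields, let $L_{12}$ be the subfield they generate, and put $g=\td L_1+\td L_2-\td L_{12}$. Let $R\subset\KK$ be a finite dimensional $\CC$-subspace with $\dim_{L_i}L_iR\leq B$ for $i=1,2$. Then there is a subfield $L_0\subset L_1$ with $\td L_0=g$ and $\dim_{L_0}L_0R\leq(2B)^{\dim V}$.
\end{lem}

\begin{proof}
Choose a smooth variety $U$ with $\overline{\CC(U)}=\KK$ on which $R$ is regular. We may arrange that there are smooth surjections $\phi_i:U\to T_i$ with irreducible fibers and $L_i=\overline{\CC(T_i)}$. In a space of at most $B$ functions on a variety, a non-zero member vanishes to order less than $B$ at a general point. So after shrinking $U$ and the $T_i$, inequality \eqref{order} holds for every $h\in R$ and both maps, with $C=B-1$.

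It follows that any $h\in R$ with $\ord_uh\geq2B$ vanishes on
\[
\Sigma_u=\phi_1^{-1}\phi_1\phi_2^{-1}\phi_2(u).
\]
Thus the restriction of $R$ to $\Sigma_u$ has dimension at most $(2B)^{\dim V}$.

A general fiber of $\phi_2$ has image of codimension $g$ in $T_1$. Choose a general $g$-dimensional subvariety $T_0\subset T_2$, and let $\Gamma\subset T_0\times T_1$ be the closure of the image of $\phi_2^{-1}(T_0)$. Then $\Gamma$ is dominant and generically finite over $T_1$, so we may embed $\CC(\Gamma)$ in $L_1$. The variety $\Gamma\times_{T_1}U$ has function field $\CC(\Gamma)\CC(U)\subset\KK$. Its general fiber over $T_0$ maps into the closure of some $\Sigma_u$. So $L_0=\overline{\CC(T_0)}$ has the required property.
\end{proof}

\subsection{Iitaka dimensions on $G(2,n)$}

Fix a block $[q,w]$ and put $p=r-w$. Let $\kappa_{q,w}$ be the number assigned to this block in Theorem \ref{grass}.

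\begin{prop}\label{upper}
Suppose that $V$ satisfies the conditions of Corollary \ref{blocks} for $[q,w]$ and contains $N$ generic points. Then $\deg V\gtrsim N^{r/\kappa_{q,w}}$.
\end{prop}

\begin{proof}
In case (1), apply Theorem \ref{main} with all $L_i=\KK$. For the other cases we must find thin vectors. For $s=(s_0:s_1)\in\PP^1(\KK)$, let $\Omega_s$ be the $b$-dimensional space spanned by the forms $s_0\,dy_i+s_1\,dy'_i$. Any two of these spaces are complementary.

Suppose that $q>0$. Let $L_1$ be given by Lemma \ref{bounded}, and put $j=\td L_1$. The variety $Y_{L_1}$ has bounded degree and codimension at least $q+j$. It therefore has $q+j$ equations of degree at most a constant $C$, with generically independent differentials. Evaluating them at $(s,y+sy')$, for general $s\in\CC$, gives equations of $V_{L_1}$. Hence $U_1=E_C(L_1)$ satisfies
\[
\dim U_1\cap\Omega_s\geq q+j
\]
for infinitely many $s$, and by semicontinuity for all $s\in\PP^1(\KK)$. It follows that $\dim U_1\geq2(q+j)$, and so $\dim E\cap U_1\geq2q+j$. In particular $j\leq r-2q$. By Lemma \ref{basic}(2) and Theorem \ref{main}, we obtain the exponent
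\[
\frac{2q+j}{2q+2j}\geq\frac r{2(r-q)}.
\]
This settles case (2).

Suppose that $w<\lfloor r/2\rfloor$. By $(M_p)$, the generic line of $V$ has a point whose coordinates generate a subfield $L_2$ with $\td L_2\leq b-p$. Let $s$ be the parameter of this point on the line. The lines through it satisfy $b$ linear equations, so $U_2=\Omega_s$ lies in $E_1(L_2)$. Hence $\dim E\cap U_2\geq p$. Theorem \ref{main} and \eqref{twolevel} give the exponent
\[
\min\Big\{\frac r{b+w},\ \frac pb+\frac w{2b}\Big\}.
\]
This settles case (3).

In case (4) we have both $L_1$ and $L_2$. Put $f=\td L_{12}-\td L_2$ and $g=j-f$. Then $0\leq g\leq b-p$, and $E$ has codimension $g$ in $E(L_1)\cap E(L_2)$. Also $U_1+U_2\subset E_C(L_{12})$ has dimension at least $b+q+j$. Therefore
\begin{align*}
\dim E\cap U_1\cap U_2&\geq q+f,\\
\dim E\cap U_1&\geq2q+g+f,\\
\dim E\cap(U_1+U_2)&\geq p+q+g=:r'.
\end{align*}
Since $r'\leq r$, the number $v=q+g$ satisfies $v\leq w\leq b$.

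Take a basis compatible with these three nested spaces. Apply Lemma \ref{meet} to the sum of the spaces $R(\omega)$ over the basis vectors of the smallest one. This shows that they are thin, with a bounded constant, over a subfield $L_0\subset L_1$ with $\td L_0=g$. Now apply Theorem \ref{main} to the first $r'$ basis vectors and the chain $L_0\subset L_1\subset L_{12}$, with
\[
J_i=\begin{cases}g&i\leq q+f,\\ g+f&q+f<i\leq q+v+f,\\ b-p+f&i>q+v+f.\end{cases}
\]

It remains to estimate $\theta=\theta(J_1,\dots,J_{r'})$. Let $(0,t]$ be the first interval of an optimal decomposition with the fewest intervals. By \eqref{merge}, a second interval cannot begin in either of the first two ranges, and there is no third interval. Thus
\[
\theta=\frac t{g+t}+\frac{r'-t}{b+v+f},\qquad\min(r',q+v+f)\leq t\leq r'.
\]
This expression is concave in $t$. So either $\theta\geq r'/(r'+g)$, or else $f\leq p-q$ and $\theta\geq h(f)$, where
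\[
h(f)=\frac{q+v+f}{2v+f}+\frac{p-q-f}{b+v+f}=\frac{b+v+p-q}{b+v+f}-\frac g{2v+f}.
\]
As $b\geq v$, the function $(b+v+f)^2h'(f)$ is non-increasing in $f$. The minimum of $h$ on $[0,p-q]$ is therefore attained at an endpoint. Since $h(p-q)=r'/(r'+g)$, we conclude that
\[
\theta\geq\min\Big\{\frac{p+q+g}{p+q+2g},\ \frac{2q+g}{2(q+g)}+\frac{p-q}{b+q+g}\Big\}.
\]
Both terms decrease with $g$, and $g\leq w-q$. At $g=w-q$ their minimum is $r/\kappa_{q,w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grass}]
Let $\kappa$ be the largest of the $\kappa_{q,w}$, and note that $\kappa\geq r$. Corollary \ref{blocks}, Proposition \ref{upper} and Section \ref{generic} show that $\mc(m\alpha)\lesssim m^{\kappa/r}$.

For the reverse inequality, fix a block $[q,w]$. Say that a polynomial has type $(u,v)$ if it involves only $y_1,\dots,y_u,y'_1,\dots,y'_v$. In the four cases of the theorem, we use the following systems of $r$ equations:
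\begin{enumerate}
\item all of type $(b,b)$;
\item all of type $(r-q,r-q)$;
\item all of type $(b,w)$; or $p$ of type $(b,0)$ and $w$ of type $(b,b)$;
\item all of type $(r-q,w)$; or $q+w$ of type $(w,w)$ and $p-q$ of type $(b,w)$.
\end{enumerate}
In each system the sets of variables are nested, and the $i$th equation has $n_i\geq i$ variables. The numbers $r/\sum_i(1/n_i)$ are exactly the values listed in the theorem. Lemma \ref{construct} gives such equations meeting transversally at $N$ general points. By B\'ezout's inequality, the components through these points have total degree $\lesssim N^{\sum1/n_i}$.

Let $V$ be one of these components. Suppose that $q+u$ of the equations have type $(u,u)$. Then the projections of its lines to $\Aff^{u+1}$ form a family of dimension at most $u-q$, so $(S_q)$ holds. Suppose that $p+v$ of the equations have type $(b,v)$. Then the points $(0,y)$ lie in a variety of dimension at most $b-p$, so $(M_p)$ holds.

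Inspecting the list, we see that $(S_q)$ holds in cases (2) and (4), and that $(M_p)$ holds in cases (3) and (4). Thus $c_i(V)=0$ for $i\notin[q,w]$. By adding Schubert varieties, we obtain an effective cycle of class $m\alpha$ through the $N$ points for every $m\geq CN^{\sum1/n_i}$. This proves that $\mc(m\alpha)\gtrsim m^{\kappa/r}$ for large $m$.
\end{proof}

\begin{thebibliography}{KMM92}

\bibitem[Cha89]{chardin}
M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[CP99]{cp}
M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem[CR25]{cr}
I.~Coskun and J.~Ross, \emph{Realization of cohomology classes in Grassmannians}, preprint, 2025.

\bibitem[FL16]{faces}
M.~Fulger and B.~Lehmann, \emph{Morphisms and faces of pseudo-effective cones}, Proc. Lond. Math. Soc. \textbf{112} (2016), 651--676.

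\bibitem[HK05]{hk}
J.-M.~Hwang and S.~Kebekus, \emph{Geometry of chains of minimal rational curves}, J. Reine Angew. Math. \textbf{584} (2005), 173--194.

\bibitem[Kle74]{kleiman}
S.~L.~Kleiman, \emph{The transversality of a general translate}, Compos. Math. \textbf{28} (1974), 287--297.

\bibitem[KMM92]{kmm}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Laz04]{pag}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer-Verlag, Berlin, 2004.

\bibitem[Leh16]{volume}
B.~Lehmann, \emph{Volume-type functions for numerical cycle classes}, Duke Math. J. \textbf{165} (2016), 3147--3187.

\bibitem[Leh19]{iitaka}
B.~Lehmann, \emph{Iitaka dimension for cycles}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4815--4835; arXiv:1708.02957.

\bibitem[Nad91]{nadel}
A.~M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

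\bibitem[TYZ26]{tyz}
J.~Tidor, H.-H.~H.~Yu and D.~Zakharov, \emph{The Erd\H{o}s distinct distances problem in $\mathbb R^3$}, arXiv:2608.14454.

\bibitem[Wal20]{walsh}
M.~N.~Walsh, \emph{The polynomial method over varieties}, Invent. Math. \textbf{222} (2020), 469--512.

\end{thebibliography}

\end{document}
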